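# Honest and locally optimal confidence regions for density ridges with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a confidence region for the ridge of a density that is asymptotically valid uniformly over a Hölder ball, with no geometric assumption on the ridge. Its coverage is asymptotically exact, with polynomially small error, as soon as the ridge has one regular point. Its width shrinks automatically where the gradient is small. We also prove matching lower bounds for all honest regions and determine the minimax rate of ridge estimation.

## 1. Introduction

Fix $1\le r<d$, a compact cube $W\subset\mathbb R^d$ and a bounded open convex set $W^+\supset W$. Put $m=d-r$. For a symmetric matrix $H$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, the *gap* is $\gamma(H)=\lambda_r-\lambda_{r+1}$. If $\gamma(H)>0$, let $P(H)$ be the projector onto the span of the last $m$ eigenvectors.

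Let $E=\mathbb R^d\times\mathrm{Sym}_d$. Let $\mathcal R\subset E$ be the set of pairs $(g,H)$ such that $\lambda_{r+1}(H)<0$ and $g\perp v_{r+1},\dots,v_d$ for some ordered orthonormal eigenbasis of $H$. The *ridge* of $f$ is
$$\mathcal M_f=\{x\in W:(\nabla f(x),\nabla^2f(x))\in\mathcal R\}.$$
Where the gap is positive, put $F_f=P(\nabla^2f)\nabla f$, and let $s_f$ be the $m$-th largest singular value of $P(\nabla^2f)\,DF_f$. Elsewhere put $s_f=0$. Define
$$\rho_f(x)=\min\{f(x),\ \gamma(\nabla^2f(x)),\ -\lambda_{r+1}(\nabla^2f(x)),\ \operatorname{dist}(x,\partial W)\}.$$
A ridge point is *regular* if $\rho_f>0$ and $s_f>0$ there. A density is positive at its ridge points. So a regular point is an interior ridge point with positive gap at which the ridge equations are transversal.

We observe an i.i.d. sample $X_1,\dots,X_n$ from $f$.

### Best previous results

Our descriptions of [12] and [13] follow their arXiv versions.

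* **Qiao [12]** constructs regions with $\mathbb P(\mathcal M_f\subset\hat C)\to1-\alpha$ for a fixed $f\in C^4$. The gap must be positive on all of $W$, transversality must hold on the whole ridge, and the last $m$ eigenvalues must be simple there. Also, $F_f$ and $\lambda_{r+1}$ must have no common zero. Critical points are covered by adding neighbourhoods of radius of order at least $h^a$, where $h$ is the bandwidth and $a<1$.
* **Qiao [13]** proves the same conclusion for bootstrap regions and $f\in C^\beta$. Simple eigenvalues are not needed, and transversality is weakened to $|F_f|\ge c\operatorname{dist}(\cdot,\mathcal M_f)^\kappa$ near the ridge, with $\kappa<\beta-2$. The global gap and the condition on common zeros remain. One threshold for $|F_{\hat f}|$ is used everywhere.
* **Chen, Genovese and Wasserman [3]** give bootstrap tubes of constant radius for the ridge of the smoothed density. **Genovese et al. [8]** estimate the ridge at the Hausdorff rate $(\log n/n)^{2/(d+8)}$. We know of no earlier lower bound.

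These hypotheses are restrictive. Take $f\propto\exp\{-(a_1x_1^2+a_2x_2^2)/2\}$ with $0<a_1<a_2$. On the $x_2$-axis, $\nabla^2f=f\cdot\operatorname{diag}(-a_1,a_2^2x_2^2-a_2)$. The gap closes where $a_2x_2^2=1-a_1/a_2$, and two branches of the ridge end there. Thus [12] and [13] do not cover a bivariate normal density on any window containing its one-standard-deviation ellipse.

### What is new

1. **Validity needs no geometric assumption**, and it is uniform over a Hölder ball.
2. **One regular point suffices for exact coverage.** The rest of the ridge is arbitrary. This condition is generic and holds in the normal example. We also prove exactness under the margin condition of [13].
3. **The coverage error is explicit and uniform.** For $\beta=4$ it can be made $O(n^{-1/(d+10)}\log^8n)$.
4. **The region is polynomially narrower near critical points.** For $\beta=4$, up to logarithms, the width achievable at a regular mode is $n^{-3/(d+8)}$. For a non-flat ridge, the region of [13] has width at least $n^{-2/(d+8)}$ there.
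5. **The size is optimal**, by a lower bound that holds at every fixed density.

The construction draws on distance-to-the-null statistics and curvature bounds [4, 2], critical values inflated near degeneracy [1], and calibration over a pilot set [7, 11, 13]. The lower bounds combine Low's argument [10] with sparse mixtures [9].

## 2. The region and the results

Fix $\beta>3$. Let $\|\cdot\|_\beta$ be the usual Hölder norm on $W^+$, which uses derivatives up to order $\lceil\beta\rceil-1$. Let $\mathcal F$ be the set of **all** densities with $\|f\|_\beta\le L$.

Let $K\in C^4(\mathbb R^d)$ be supported in the unit ball, with $\int K=1$ and vanishing moments of orders $1,\dots,\lceil\beta\rceil-1$. Put
$$\hat f(x)=\frac1{nh^d}\sum_iK\Big(\frac{x-X_i}h\Big),\qquad f_h=\mathbb E\hat f,\qquad J_h\varphi=(h^{-1}\nabla\varphi,\nabla^2\varphi),$$
$$\ell=\log n,\qquad \sigma=(nh^{d+4})^{-1/2},\qquad b=h^{\beta-2}/\sigma=(nh^{d+2\beta})^{1/2}.$$

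The matrix $\Gamma=\int J_1K\,(J_1K)^\top$ is positive definite. Indeed, by Fourier transformation, no nonzero differential operator with constant coefficients annihilates $K$. We give $E$ the inner product $\langle z,z'\rangle=z^\top\Gamma^{-1}z'$, so that $\int\langle z,J_1K\rangle^2=\|z\|^2$.

Write $\delta(j)=\inf_{j'\in\mathcal R}\|j-j'\|$. Since $\mathcal R$ is invariant under rescaling $g$,
$$\delta(J_hf)=0\ \text{ on }\mathcal M_f,\qquad \delta(J_1f)\le C\,\delta(J_hf)\quad(0<h\le1).\tag{1}$$

**Statistic.** Put
$$\hat w=\max(\hat f,1/\ell)^{1/2},\qquad T(x)=\frac{\delta(J_h\hat f(x))}{\sigma\,\hat w(x)}.$$

**Pilot set and penalty.** Let $\bar f,\bar\sigma,\bar T$ be the analogues of $\hat f,\sigma,T$ for a second bandwidth $\bar h$, which may equal $h$. Put $\hat{\mathcal P}=\{x\in W:\bar T(x)\le3\sqrt\ell\}$ and
$$\pi_\varphi=\ell\,\min\big\{2,\ (1-\ell s_\varphi)_++(4-\ell\rho_\varphi)_+\big\},\qquad\hat\pi=\pi_{\bar f}.$$

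**Calibration.** For $j=(g,H)$ with $\gamma(H)>0$, define the linear map $A_j:E\to\mathbb R^d$ of rank $m$ by
$$A_j(g',H')=\sum_{i>r}v_i\Big\{v_i^\top g'+\sum_{k\le r}\frac{(v_i^\top H'v_k)(v_k^\top g)}{\lambda_i-\lambda_k}\Big\}.\tag{2}$$
Let $\Pi_j$ be the orthogonal projector of $E$ onto $(\ker A_j)^\perp$. If $\gamma(H)=0$, put $\Pi_j=0$.

Let $k_x(u)=h^{-d/2}J_1K((x-u)/h)$, and let $\xi_i$ be independent standard normal multipliers. Put
$$Z^*(x)=\frac1{\sqrt n}\sum_i\xi_i\Big\{k_x(X_i)-\frac1n\sum_{i'}k_x(X_{i'})\Big\},$$
$$U(x)=\frac{\|\Pi_{J_h\hat f(x)}Z^*(x)\|}{\hat w(x)}-\hat\pi(x),\qquad S^*=\max\Big\{-\ell,\ \sup_{\hat{\mathcal P}}U\Big\}.$$
Let $\mathbb P^*$ denote probability given the data, and let $\hat t=\inf\{t:\mathbb P^*(S^*\le t)\ge1-\alpha\}$. The confidence region is
$$\hat C=\big\{x\in W:\ T(x)\le\min\{3\sqrt\ell,\ \hat t+\hat\pi(x)\}\big\}.$$

We assume that, for a fixed $0<\epsilon<1/(2\beta+d)$,
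$$h\le\bar h\le(n\ell)^{-1/(2\beta+d)},\qquad\sigma\le n^{-\epsilon},\qquad\bar\sigma/\bar h\le n^{-\epsilon}.\tag{H}$$
Throughout, $n\ge n_0$. Unless stated otherwise, $n_0$ and the constants $c,C>0$ depend only on $d,\beta,L,K,W,W^+,\epsilon$. Probability spaces are completed, so all suprema below are measurable.

**Theorem 1 (coverage).** Assume (H) and put
$$\Delta=\ell^{3/2}(nh^d)^{-1/4}+\ell b+\ell^5(\sigma+\bar\sigma/\bar h).$$

(i) For every $f\in\mathcal F$ and $\alpha\in(0,1)$,
$$\mathbb P_f(\mathcal M_f\subset\hat C)\ge1-\alpha-C\Delta.$$

(ii) Suppose that $f\in\mathcal F$ has a ridge point $x_0$ with $\rho_f(x_0)\ge4/\ell$, and that one of the following holds:

* **(A)** $s_f(x_0)\ge1/\ell$. In this case put $\kappa=1$.
* **(B)** $\operatorname{dist}(y,\mathcal M_f)^\kappa\le C_0\,\delta(J_1f(y))$ for all $y\in W$, where $\kappa\ge1$.

Then, with $C$ and $n_0$ depending also on $C_0,\kappa$ in case (B),
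$$\big|\mathbb P_f(\mathcal M_f\subset\hat C)-(1-\alpha)\big|\le C\big(\Delta+\ell^7\bar\sigma^{1/\kappa}/h\big).$$

A fixed density with one regular point satisfies the hypotheses of case (A) for large $n$. Section 7 shows that this is the generic situation and that Theorem 1 covers the densities of [12, 13].

For concrete rates, take $\bar h=(n\ell)^{-1/(2\beta+d)}$, so that $\bar\sigma=\sqrt\ell\,\bar h^{\beta-2}$. If $\kappa<\beta-2$ and $h=\bar hn^{-\epsilon}$ with $\epsilon$ small, all error terms are polynomially small. For $\beta=4$ and $\kappa=1$, the choice $h=n^{-(d+12)/((d+8)(d+10))}$ gives the error $O(\ell^8n^{-1/(d+10)})$.

To describe size, define
$$\mathcal T_f(h,t)=\{y\in W:\delta(J_hf(y))\le t\},\qquad h_*=(\ell/n)^{1/(2\beta+d)},\qquad\psi_n=h_*^{\beta-2}.$$

**Theorem 2 (size).** Let $f\in\mathcal F$ and assume (H).

(a) With probability at least $1-C/n$, we have $\hat C\subset\mathcal T_f(h,C\sigma\sqrt\ell)$.

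(b) Let $\hat f_*$ be the estimator with bandwidth $h_*$. Put $\hat C_*=\{y\in W:\delta(J_{h_*}\hat f_*(y))\le B\psi_n\}$, where $B$ is a large constant independent of $f$. Then $\hat C\cap\hat C_*$ also satisfies Theorem 1, and it lies in $\mathcal T_f(h_*,2B\psi_n)$ with probability at least $1-C/n$.

(c) Let $x_0$ be a regular point. For $y$ in a neighbourhood of $x_0$ and all $0<h\le1$, with constants depending on $f$ and $x_0$,
$$\delta(J_hf(y))\asymp\frac{\operatorname{dist}(y,\mathcal M_f)}{h+|\nabla f(y)|}.$$

Near regular points, $\hat C$ therefore has width $O(\sigma\sqrt\ell\,(h+|\nabla f|))$, and $\hat C\cap\hat C_*$ has width $O(\psi_n(h_*+|\nabla f|))$. The choice of $B$ uses $L$. The region $\hat C$ alone does not use $L$. With $h=\bar h=(n\ell^3)^{-1/(2\beta+d)}$, it is asymptotically exact under (A) and attains the second width up to a power of $\ell$.

The next theorem shows that these tubes cannot be avoided. Its constants may depend on $f$ and $\eta$.

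**Theorem 3 (lower bounds).** Fix $f\in\mathcal F$ and $\eta\in(0,1)$. Let $\mathcal U$ be the set of densities $\varphi$ with $\|\varphi-f\|_\beta\le\eta$. There is $c>0$ such that the following hold for all regions $C_n$ satisfying $\inf_{\varphi\in\mathcal U}\mathbb P_\varphi(\mathcal M_\varphi\subset C_n)\ge1-\alpha$.

(a) Let $h_0=n^{-1/(2\beta+d)}$. For large $n$, every $y\in\mathcal T_f(h_0,ch_0^{\beta-2})$ with $f(y)\ge\eta$ satisfies $\mathbb P_f(y\in C_n)\ge1-\alpha-\eta$.

(b) Let $Y_n\subset\mathcal T_f(h_*,c\psi_n)\cap\{f\ge\eta\}$ be a deterministic set of $N\ge n^\eta$ points at mutual distances greater than $2h_*$. Then, uniformly in $C_n$, $Y_n$ and $\alpha$,
$$\mathbb P_f\big(\#(Y_n\setminus C_n)\le N^{3/4}\big)\ge1-\alpha-o(1).$$

Part (a) gives optimality up to logarithms at each point, singular or not. Part (b) shows that the logarithm is necessary at most points.

**Corollary 4.** Let $x_0$ be a regular point of $f$, and let $\eta>0$ be small.

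(a) Let $x_1,\dots,x_N$, with $N\ge n^\eta$, be $3h_*$-separated ridge points in a small fixed neighbourhood of $x_0$. Then Theorem 3(b) applies to some points $y_1,\dots,y_N$ with
$$\operatorname{dist}(y_i,\mathcal M_f)\asymp|y_i-x_i|\asymp\psi_n(h_*+|\nabla f(x_i)|).$$

(b) If $\nabla f(x_0)\ne0$, there is $c>0$ such that every estimator $\hat M$ satisfies
$$\liminf_n\ \sup_{\varphi\in\mathcal U}\mathbb P_\varphi\big(d_H(\hat M,\mathcal M_\varphi)>c\psi_n\big)\ge1/3,$$
where $d_H$ is the Hausdorff distance. If also every zero of $\delta(J_1f)$ in $W$ is a regular ridge point, then $\psi_n=(\log n/n)^{(\beta-2)/(2\beta+d)}$ is the minimax rate over $\mathcal U$.

## 3. Geometry

If $\gamma(H)>0$ and $\mu=(\lambda_r+\lambda_{r+1})/2$, then
$$P(H)=\tfrac12I+\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb R}(\mu+it-H)^{-1}dt.$$
The same $\mu$ works for nearby matrices. The resolvent has norm $(\gamma^2/4+t^2)^{-1/2}$, so differentiation gives
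$$\|D^kP(H)\|\le C\gamma(H)^{-k},\qquad k=1,2.\tag{3}$$
Put $F(g,H)=P(H)g$. Evaluating the first derivative of the integral in an eigenbasis shows that the map (2) is $A_j=P(H)\,DF(j)$. Also,
$$DF_\varphi(x)u=P(H)Hu+DP(H)[\partial_u\nabla^2\varphi(x)]\nabla\varphi(x),\qquad H=\nabla^2\varphi(x).\tag{4}$$

The key fact is that the curvature of $\mathcal R$ is bounded **uniformly in $g\in\mathbb R^d$**. We apply it with $g=\nabla f/h$, which treats critical and noncritical points together. In this section constants may depend on $\Lambda$.

**Lemma 5.** Let $j=(g,H)$ satisfy $\|H\|\le\Lambda$ and $\min\{\gamma(H),-\lambda_{r+1}(H)\}\ge t$, where $0<t\le1$. Put $q=1+|g|$.

(a) $ct\,|F(j)|/q\le\delta(j)\le C|F(j)|/q$.

(b) If $j\in\mathcal R$ and $\|e\|\le ct$, then
$$\big|\delta(j+e)-\|\Pi_je\|\big|\le Ct^{-2}\|e\|^2,\qquad\|\Pi_{j+e}-\Pi_j\|\le Ct^{-2}\|e\|.$$

*Proof.* Take a ball $\mathcal B$ of radius $c_0t$ about $j$, with $c_0$ small. By Weyl's inequality, $\gamma$ and $-\lambda_{r+1}$ are at least $t/2$ on $\mathcal B$. The quantity $1+|g|$ stays comparable to $q$. By (3), on $\mathcal B$,
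$$\|DF\|\le Cq/t,\qquad\|D^2F\|+\|DA\|\le Cq/t^2.\tag{5}$$

(a) The map $F$ vanishes on $\mathcal R\cap\mathcal B$. If $\delta(j)<c_0t$, then (5) gives $|F(j)|\le Cq\delta(j)/t$. Otherwise the same bound follows from $|F(j)|\le q$.

For the upper bound, $(g-F(j),H)\in\mathcal R$, so $\delta(j)\le C|F(j)|$. If $g\neq0$, its angle with $\ker P(H)$ is at most $\frac\pi2|F(j)|/|g|$. Let $O$ be a plane rotation through this angle with $g\in O\ker P(H)$. Then $(g,OHO^\top)\in\mathcal R$, so $\delta(j)\le C|F(j)|/|g|$. These two bounds give (a).

(b) Differentiating $F=PF$ at $j\in\mathcal R$ gives $DF(j)=A_j$. Here $\sum_{k\le r}(v_k^\top g)^2=|g|^2$ and $|\lambda_i-\lambda_k|\le2\Lambda$. So (2) gives $\|A_j^*z\|\ge cq|z|$ for $z\in\operatorname{ran}P(H)$. Equivalently, the pseudoinverse satisfies
$$\|A_j^+\|\le C/q,\qquad\text{and}\qquad\Pi_j=A_j^+A_j.\tag{6}$$

Let $e'=e-\Pi_je\in\ker A_j$. Taylor's formula and (5) give $|F(j+e')|\le Cqt^{-2}\|e\|^2$. By (a), $\delta(j+e')\le Ct^{-2}\|e\|^2$. Hence $\delta(j+e)\le\|\Pi_je\|+Ct^{-2}\|e\|^2$.

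For the reverse inequality, note that $\delta(j+e)\le\|e\|$. It therefore suffices to consider points $j+e''\in\mathcal R$ with $\|e''\|\le2\|e\|$. For these, Taylor's formula gives $|A_je''|\le Cqt^{-2}\|e\|^2$. By (6),
$$\|e-e''\|\ge\|\Pi_je\|-\|\Pi_je''\|\ge\|\Pi_je\|-Ct^{-2}\|e\|^2.$$

Finally, the two projectors have equal rank, so
$$\|\Pi_j-\Pi_{j+e}\|=\|\Pi_j(I-\Pi_{j+e})\|=\|A_j^+(A_j-A_{j+e})(I-\Pi_{j+e})\|\le Ct^{-2}\|e\|.\qquad\square$$

**Lemma 6.** (a) Let $x,y\in W$. Suppose that the derivatives of order at most 3 of $\varphi$ at $x$, and of $\chi$ at $y$, are bounded by $\Lambda$. Then
$$|\pi_\varphi(x)-\pi_\chi(y)|\le C\ell^4\Big(|x-y|+\max_{|\nu|\le3}|\partial^\nu\varphi(x)-\partial^\nu\chi(y)|\Big).$$

(b) Let $\|\varphi\|_\beta\le\Lambda$, $0<t\le1$ and $\theta=\min(1,\beta-3)$. Suppose that $y\in W$ satisfies $\rho_\varphi(y)\ge t$, $s_\varphi(y)\ge t$ and $|F_\varphi(y)|\le ct^{1+3/\theta}$. Then some $x\in\mathcal M_\varphi$ satisfies $|x-y|\le2|F_\varphi(y)|/t$.

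*Proof.* (a) Call the bracket $a$. Since $0\le\pi\le2\ell$, we may assume $a\le c/\ell$. The two values of $\rho$ differ by at most $Ca$. If both are at most $2/\ell$, both penalties equal $2\ell$. Otherwise the gap is at least $1/\ell$ on the segment joining the two Hessians. By (3) and (4), the two values of $s$ then differ by at most $C\ell^2a$. The claim follows from the definition of $\pi$.

(b) Let the columns of $V$ be an orthonormal basis of $\operatorname{ran}P(\nabla^2\varphi(y))$. Put $\Psi=V^\top F_\varphi$ and $M=D\Psi(y)$, so that $MM^+=I$ and $\|M^+\|\le1/t$.

Let $R=2|F_\varphi(y)|/t$. For small $c$, the ball $B(y,R)$ lies in $W$, and $\rho_\varphi\ge t/2$ on it. By (3) and (4), $\|D\Psi-M\|\le Ct^{-2}R^\theta\le t/2$ on this ball. Therefore $a\mapsto a-\Psi(y+M^+a)$ is a $\frac12$-contraction of $\{|a|\le2|F_\varphi(y)|\}$ into itself.

Its fixed point gives $x\in B(y,R)$ with $\Psi(x)=0$. By (3), the projectors $P$ at $x$ and $y$ differ by less than 1 in norm. Hence $F_\varphi(x)=0$, and $x\in\mathcal M_\varphi$. $\square$

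## 4. Probabilistic tools

Put $w=\max(f,1/\ell)^{1/2}$ and
$$Z(x)=\sigma^{-1}J_h(\hat f-f_h)(x)=n^{-1/2}\sum_i\{k_x(X_i)-\mathbb Ek_x(X_1)\}.$$
Taylor's formula and a change of variables give, uniformly on $W$,
$$|\partial^\nu(f_h-f)|\le Ch^{\beta-|\nu|}\quad(|\nu|\le3),\qquad\operatorname{Var}\langle z,Z(x)\rangle=f(x)+O(h)\quad(\|z\|=1).\tag{7}$$

**Lemma 7.** Suppose that $h\le n^{-\epsilon}$ and $\sigma\le n^{-\epsilon}$. With probability at least $1-C/n$, the following hold.

(i) $|\partial^\nu(\hat f-f_h)|\le C\sigma\sqrt\ell\,h^{2-|\nu|}$ on $W$ for $|\nu|\le3$. In particular, $\|Z\|+h\|DZ\|\le C\sqrt\ell$.

(ii) $\|Z\|\le2.5\sqrt\ell\,w$ on $W$.

(iii) With $\mathbb P^*$-probability at least $1-C/n$, we have $\|Z^*\|+h\|DZ^*\|\le C\sqrt\ell\,w$ on $W$.

*Proof.* Note that $h\ge n^{-1/(d+4)}$ and $nh^d\ge n^{2\epsilon}$. Let $Q$ be $\partial^\nu K$ or $(\partial^\nu K)^2$, with $|\nu|\le3$. Let $Z_Q(x)$ be the centred version of $(nh^d)^{-1/2}\sum_iQ((x-X_i)/h)$.

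This field has variance at most $C$, summands bounded by $C(nh^d)^{-1/2}$, and Lipschitz constant at most $Cn$. Bernstein's inequality on a grid of mesh $1/n$ gives $\sup_W|Z_Q|\le C\sqrt\ell$ with probability at least $1-C/n$. This proves (i).

For a unit vector $z$, (7) and Bernstein's inequality give
$$\mathbb P\big(\langle z,Z(x)\rangle>2.1\sqrt\ell\,w(x)\big)\le\exp\{-4.41\ell/(2+o(1))\}\le n^{-2}.$$
Choose a fixed finite set of unit vectors such that $\|\cdot\|\le1.1\max_z\langle z,\cdot\rangle$. Take a union bound over these vectors and over a grid of mesh $h/\ell$, which has $o(n)$ points. By (i), moving to the nearest grid point changes $Z$ by at most $C\ell^{-1/2}\le Cw$. It changes $w$ by a factor $1+o(1)$. This proves (ii).

Given the data, each coordinate of $Z^*(x)$ and $hDZ^*(x)$ is centred Gaussian. By the bound for $Q=(\partial^\nu K)^2$, its variance is at most
$$C\big\{f(x)+h+\sqrt{\ell/(nh^d)}\big\}\le Cw(x)^2.$$
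These fields have Lipschitz constant at most $Cn\max_i|\xi_i|$, and $\max_i|\xi_i|\le2\sqrt\ell$ with probability at least $1-2/n$. A Gaussian union bound on a grid of mesh $n^{-2}$ proves (iii). $\square$

We use the following results from [5]. They are stated in this form in [6, Section 3], and the third is Nazarov's inequality.

**Gaussian approximation.** Let $Y_1,\dots,Y_n$ be i.i.d. centred vectors in $\mathbb R^p$, $p\ge2$. Suppose their coordinates are bounded by $B_n\ge1$ and have variances in $[1/2,2]$. Let $\mathcal N$ be centred Gaussian with the same covariance, and put $\varrho=(B_n^2\log^5(pn)/n)^{1/4}$. Then:

* The laws of $n^{-1/2}\sum Y_i$ and $\mathcal N$ differ by at most $C\varrho$ on every rectangle.
* With probability at least $1-C\varrho$, the same holds for the conditional law of $n^{-1/2}\sum\xi_i(Y_i-\bar Y)$, where $\bar Y$ is the sample mean.
* For any constants $a_k$, the distribution function of $\max_k(\mathcal N_k-a_k)$ is $C\sqrt{\log p}$-Lipschitz.

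## 5. Proof of Theorem 1

Write $\mathcal M=\mathcal M_f$, $\pi=\pi_f$ and $\mathcal M^\circ=\{x\in\mathcal M:\rho_f(x)\ge2/\ell\}$. For a field $Y:W\to E$, put
$$\Phi_x(Y)=\frac{\|\Pi_{J_hf(x)}Y(x)\|}{w(x)}-\pi(x),\qquad\Phi(Y)=\sup_{x\in\mathcal M^\circ}\Phi_x(Y).$$
Let $u=C\Delta/\sqrt\ell$, with $C$ large. Let $\Omega$ be the event that Lemma 7 holds for both bandwidths. Pathwise statements below are made on $\Omega$. Those involving $Z^*$ are also made on the conditional event in Lemma 7(iii).

### Step 1: reducing the coverage event

By (H), $b\le\ell^{-1/2}\le w$. By (7) and Lemma 7,
$$J_h\hat f-J_hf=\sigma\{Z+O(b)\}=O(\sigma\sqrt\ell),\qquad|1/\hat w-1/w|\le\ell^{3/2}|\hat f-f|\le C\ell^2\sigma.\tag{8}$$
So (1) and Lemma 7(ii) give $T\le(2.5\sqrt\ell\,w+Cb)/\hat w\le3\sqrt\ell$ on $\mathcal M$. The same argument for $\bar h$ gives $\mathcal M\subset\hat{\mathcal P}$.

The derivatives of $f_{\bar h}$ of order at most 4 are bounded by $C/\bar h$ on $W$, as one sees by placing one derivative on the kernel. Lemma 6(a), (7) and Lemma 7(i) therefore give
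$$|\hat\pi(y)-\pi(x)|\le C\ell^4\big(\bar\sigma\sqrt\ell+|x-y|\big)/\bar h\qquad(x,y\in W).\tag{9}$$
In particular, $\sup_W|\hat\pi-\pi|=o(1)$.

On $\mathcal M\setminus\mathcal M^\circ$ we have $\pi=2\ell$, and so $T-\hat\pi<-\ell\le\hat t$. Consequently
$$\mathcal M\subset\hat C\iff S:=\sup_{\mathcal M^\circ}(T-\hat\pi)\le\hat t.\tag{10}$$
If $\mathcal M^\circ$ is empty, coverage holds on $\Omega$. This proves (i) in that case, and (ii) does not arise. Assume from now on that $\mathcal M^\circ\neq\emptyset$.

For $x\in\mathcal M^\circ$, Lemma 5(b) with $t=1/\ell$ and (8) give
$$\sigma^{-1}\delta(J_h\hat f(x))=\|\Pi_{J_hf(x)}Z(x)\|+O(b+\ell^3\sigma).$$
Divide by $\hat w\ge\ell^{-1/2}$ and use (8) and (9). This gives
$$|S-\Phi(Z)|\le C\big(\sqrt\ell\,b+\ell^{7/2}\sigma+\ell^{9/2}\bar\sigma/\bar h\big)\le u.\tag{11}$$

### Step 2: Gaussian approximation

Consider the set
$$\big\{(x,\ z/w(x),\ \pi(x)):\ x\in\mathcal M^\circ,\ z\in\operatorname{ran}\Pi_{J_hf(x)},\ \|z\|=1\big\}.$$
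It lies in a ball of radius $C\ell$ in a space of fixed dimension. So it contains a $1/n$-net $(x_k,z_k,\pi_k)_{k\le p}$ with $2\le p\le n^C$. For $Y=Z$ and $Y=Z^*$, Lemma 7 gives
$$\Big|\Phi(Y)-\max_k\{\langle z_k,Y(x_k)\rangle-\pi_k\}\Big|\le C\ell/(nh)\le u.\tag{12}$$

Since $f\ge2/\ell$ on $\mathcal M^\circ$, (7) shows that $\langle z_k,k_{x_k}(X_1)\rangle$ has variance $1+O(h\ell)$. These variables are bounded by $C\sqrt\ell\,h^{-d/2}$. The Gaussian approximation therefore applies to their centred versions, with $\varrho\le C\ell^{3/2}(nh^d)^{-1/4}\le C\Delta$.

Let $G$ be the distribution function of $\max_k(\mathcal N_k-\pi_k)$. It is $C\sqrt\ell$-Lipschitz. Intersect $\Omega$ with the event on which the bootstrap approximation holds, so that now $\mathbb P(\Omega^c)\le C\Delta$. By (11) and (12),
$$\sup_t|\mathbb P(S\le t)-G(t)|\le C\Delta,\qquad\sup_t|\mathbb P^*(\Phi(Z^*)\le t)-G(t)|\le C\Delta\ \text{ on }\Omega.\tag{13}$$

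### Step 3: comparing nearby points

Let $x\in\mathcal M^\circ$, $y\in W$ and $|x-y|\le\zeta h$, where $0\le\zeta\le\ell^{-2}$. By (8), $\|J_h\hat f(y)-J_hf(x)\|\le C(\zeta+\sigma\sqrt\ell)$. Lemmas 5(b) and 7 give
$$\begin{aligned}
\|\Pi_{J_h\hat f(y)}-\Pi_{J_hf(x)}\|&\le C\ell^2(\zeta+\sigma\sqrt\ell),\\
|1/\hat w(y)-1/w(x)|&\le C\ell^{3/2}(\zeta+\sigma\sqrt\ell),\\
\|Z^*(y)-Z^*(x)\|&\le C\sqrt\ell\,\zeta.
\end{aligned}$$
Each of $\|Z^*\|$, $1/w$ and $1/\hat w$ is at most $C\sqrt\ell$. Together with (9) and $h\le\bar h$, this yields
$$|U(y)-\Phi_x(Z^*)|\le u+C\ell^4\zeta.\tag{14}$$

### Step 4: proof of (i)

Since $\mathcal M^\circ\subset\hat{\mathcal P}$, (14) with $y=x$ gives $S^*\ge\Phi(Z^*)-u$. By (13), on $\Omega$,
$$1-\alpha\le\mathbb P^*(S^*\le\hat t)\le G(\hat t)+C\Delta.$$
We may assume $1-\alpha-C\Delta>0$. Then, on $\Omega$, $\hat t$ is at least the deterministic number $t_-=\inf\{t:G(t)\ge1-\alpha-C\Delta\}$. By (10) and (13),
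$$\mathbb P(\mathcal M\subset\hat C)\ge\mathbb P(S\le t_-)-\mathbb P(\Omega^c)\ge1-\alpha-C'\Delta.$$

### Step 5: proof of (ii)

Put $\Delta'=\ell^7\bar\sigma^{1/\kappa}/h$. We may assume $\Delta'\le1$. By (1), and by (8) for $\bar h$,
$$\delta(J_1f(y))\le C\bar\sigma\sqrt\ell\qquad(y\in\hat{\mathcal P}).\tag{15}$$
We claim that for every $y\in\hat{\mathcal P}$ with $U(y)>\Phi(Z^*)$, there is $x\in\mathcal M^\circ$ with
$$|x-y|\le C\ell^{5/2}\bar\sigma^{1/\kappa}.\tag{16}$$
By Lemma 7(iii), (8) and (9), we have $U(y)\le C\sqrt\ell-\pi(y)$.

*Case (A).* Here $\pi(x_0)=0$, so $\Phi(Z^*)\ge0$. Hence $\pi(y)\le\ell/2$, which implies $s_f(y)\ge1/(2\ell)$ and $\rho_f(y)\ge3.5/\ell$. By (15) and Lemma 5(a), $|F_f(y)|\le C\ell^{3/2}\bar\sigma$, which is polynomially small. Lemma 6(b) with $t=1/(2\ell)$ gives $x\in\mathcal M$ satisfying (16).

*Case (B).* Here $\pi(x_0)\le\ell$, so $\Phi(Z^*)\ge-\ell$. Hence $\pi(y)\le3\ell/2$, which implies $\rho_f(y)\ge2.5/\ell$. Condition (B) and (15) give $x\in\mathcal M$ satisfying (16).

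In both cases $|x-y|=o(1/\ell)$. Since $\rho_f$ is Lipschitz, $x\in\mathcal M^\circ$. This proves the claim.

Apply (14) with $\zeta=C\ell^{-9/2}\Delta'$. Since $\Phi(Z^*)\ge-\ell$ in both cases,
$$S^*\le\Phi(Z^*)+u+C\Delta'/\sqrt\ell.$$
By (13), on $\Omega$ every $t<\hat t$ satisfies
$$1-\alpha>\mathbb P^*(S^*\le t)\ge G(t)-C(\Delta+\Delta').$$
Hence $\hat t\le t_+:=\sup\{t:G(t)\le1-\alpha+C(\Delta+\Delta')\}$ on $\Omega$. If $t_+=\infty$, the required upper bound is trivial. Otherwise (10) and (13) give
$$\mathbb P(\mathcal M\subset\hat C)\le\mathbb P(S\le t_+)+\mathbb P(\Omega^c)\le1-\alpha+C'(\Delta+\Delta').$$
Together with (i), this proves (ii). $\square$

## 6. Size and optimality

**Proof of Theorem 2.** The function $\delta$ is 1-Lipschitz. Part (a) follows from (8), because $T\le3\sqrt\ell$ and $\hat w\le C$ on $\hat C$.

At bandwidth $h_*$ we have $\sigma\sqrt\ell=\psi_n$. By (7) and Lemma 7(i), for large $B$,
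$$\sup_W\|J_{h_*}(\hat f_*-f)\|\le B\psi_n$$
with probability at least $1-C/n$. On this event, $\mathcal M_f\subset\hat C_*\subset\mathcal T_f(h_*,2B\psi_n)$. Since $1/n\le\Delta$, part (b) follows.

Near a regular point, Lemma 5(a) gives $\delta(J_hf(y))\asymp|F_f(y)|/(h+|\nabla f(y)|)$. There $F_f$ is Lipschitz and vanishes on $\mathcal M_f$, so $|F_f(y)|\le C\operatorname{dist}(y,\mathcal M_f)$. Lemma 6(b) gives the reverse inequality. This proves (c). $\square$

**Proof of Theorem 3.** Fix a linear map $e\mapsto\phi_e$ from $E$ to smooth functions supported in the unit ball, such that $J_1\phi_e(0)=e$ and $\int\phi_e=0$. Use $h=h_0$ and a single point in (a). Use $h=h_*$ and the points of $Y_n$ in (b).

For each point $y_i$, choose $e_i$ with $\|e_i\|\le2c$ and $J_hf(y_i)+h^{\beta-2}e_i\in\mathcal R$. Put
$$\phi_i(x)=h^\beta\phi_{e_i}\Big(\frac{x-y_i}h\Big),\qquad f_\omega=f+\sum_i\omega_i\phi_i,\qquad\omega_i\in\{0,1\}.$$
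The supports of the $\phi_i$ are disjoint. For large $n$, we have $f\ge\eta/2$ and $|\phi_i|\le f/2$ on them. Also $\|f_\omega-f\|_\beta\le Cc$. So $f_\omega\in\mathcal U$ for small $c$, and $y_i\in\mathcal M_{f_\omega}$ whenever $\omega_i=1$. Moreover,
$$a_i:=\int\phi_i^2/f\le Cc^2h^{2\beta+d}.$$

(a) Here $na_1\le Cc^2$. The total variation distance between the sample laws under $f$ and $f+\phi_1$ is at most $(e^{na_1}-1)^{1/2}$, which is at most $\eta$ for small $c$. Under $f+\phi_1$, the region contains $y$ with probability at least $1-\alpha$. The claim follows.

(b) Here $na_i\le Cc^2\log N$. Let the $\omega_i$ be independent Bernoulli variables with mean $p=N^{-2/3}$. Let $\mathbb Q$ be the joint law of $\omega$ and a sample from $f_\omega$.

With $\omega'$ an independent copy of $\omega$, the $\chi^2$-divergence of the sample's law from $\mathbb P_f$ satisfies
$$1+\chi^2=\mathbb E\Big(1+\sum_i\omega_i\omega_i'a_i\Big)^n\le\prod_i(1+p^2e^{na_i})\le\exp\big(N^{-1/3+Cc^2}\big)\to1$$
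for small $c$. So these two laws are at total variation distance $o(1)$.

Because the supports are disjoint, the likelihood ratio of $f_\omega$ to $f$ factorises as $\prod_iL_i^{\omega_i}$, where $L_i=\prod_{k\le n}(1+\phi_i(X_k)/f(X_k))$. Hence the $\omega_i$ are independent given the sample, and
$$\mathbb Q(\omega_i=0\mid X_1,\dots,X_n)=\frac{1-p}{1-p+pL_i}\le\frac1{1+pL_i}.$$

For $|t|\le1/2$ we have $(1+t)^{-40}\le1-40t+Ct^2$. Since $\int\phi_i=0$, this gives $\mathbb E_fL_i^{-40}\le e^{Cna_i}\le N^{1/2}$ for small $c$. By Markov's inequality and a union bound,
$$\mathbb P_f\big(\min_iL_i<N^{-1/20}\big)\le N^{-1/2}.\tag{17}$$

Let $\mathcal E$ be the event that $\#(Y_n\setminus C_n)>N^{3/4}$ and $\min_iL_i\ge N^{-1/20}$. Coverage requires $\omega_i=0$ for every $y_i\notin C_n$. On $\mathcal E$, the conditional probability of coverage, given the sample and any auxiliary randomisation, is therefore at most
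$$\big(1+N^{-2/3-1/20}\big)^{-N^{3/4}}\to0.$$
It follows that
$$1-\alpha\le\mathbb Q(\mathcal M_{f_\omega}\subset C_n)\le\mathbb Q(\mathcal E^c)+o(1)=\mathbb P_f(\mathcal E^c)+o(1).$$
Together with (17), this proves (b). $\square$

**Proof of Corollary 4.** (a) Choose a unit vector $v$ with $DF_f(x_0)v\ne0$. Put $t_i=c'\psi_n(h_*+|\nabla f(x_i)|)$ and $y_i=x_i+t_iv$. By continuity of $DF_f$, we have $|F_f(y_i)|\asymp t_i$, and so $\operatorname{dist}(y_i,\mathcal M_f)\asymp t_i$.

Since $\beta>3$, we have $t_i=o(h_*)$. Thus the $y_i$ are more than $2h_*$ apart, and $h_*+|\nabla f(y_i)|\asymp h_*+|\nabla f(x_i)|$. For small $c'$ and $\eta$, Theorem 2(c) gives $y_i\in\mathcal T_f(h_*,c\psi_n)\cap\{f\ge\eta\}$.

(b) By the implicit function theorem, $\mathcal M_f$ is an $r$-dimensional $C^1$ manifold near $x_0$. So (a) applies with $N\asymp h_*^{-r}$, and it gives points $y_i$ at distance at least $c_1\psi_n$ from $\mathcal M_f$.

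Take $c<c_1/2$, and suppose that the supremum is below $1/3$ along a subsequence. Then $C_n=\{y:\operatorname{dist}(y,\hat M)\le c\psi_n\}$ has coverage at least $2/3$ over $\mathcal U$. By Theorem 3(b), it contains some $y_i$ with $\mathbb P_f$-probability at least $2/3-o(1)$. But with probability at least $2/3$ it lies within $2c\psi_n$ of $\mathcal M_f$, and then it contains no $y_i$. This is a contradiction.

For the upper bound, suppose that all zeros of $\delta(J_1f)$ are regular. They form a compact set. For small $\eta$, Lemmas 5(a) and 6(b) give the inequality in (B), with $\kappa=1$, on a fixed neighbourhood of this set, uniformly in $\varphi\in\mathcal U$. In particular, $\mathcal M_\varphi\neq\emptyset$. Outside this neighbourhood, $\delta(J_1\varphi)$ is bounded below. So the inequality holds on all of $W$.

By (1) and the proof of Theorem 2(b), applied with $L+1$ in place of $L$, we get $d_H(\hat C_*,\mathcal M_\varphi)\le C\psi_n$ with probability at least $1-C/n$, uniformly over $\mathcal U$. $\square$

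## 7. Scope of the exactness conditions

**Proposition 8.** Every nondegenerate local maximum in the interior of $W$ with positive gap is a regular point. Among $C^\beta$ densities whose ridge meets the interior of $W$, those with a regular point form an open dense set for $\|\cdot\|_\beta$.

*Proof.* At such a maximum, (4) gives $P\,DF_f=PH$, which has rank $m$. Openness follows from Lemma 6(b) and the continuity of $\rho$ and $s$ where the gap is positive.

For density, let $x_0$ be an interior ridge point, with eigenbasis $(v_i)$ as in the definition of $\mathcal R$. Keep the gradient at $x_0$ fixed. Add $t\sum_{k\le r}v_kv_k^\top$ to the Hessian, where $t>0$, and multiply the third derivatives by $a$. Then $x_0$ is still a ridge point, and its gap is positive.

By (4), the determinant of the compression of $DF_f(x_0)$ to $\operatorname{ran}P$ is a polynomial in $a$. At $a=0$ it equals $\prod_{i>r}\lambda_i\ne0$. So it is nonzero for values of $a$ arbitrarily close to 1.

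Since $f(x_0)>0$, these small changes of the derivatives can be realised by adding a small smooth bump with integral zero. The result is a density for which $x_0$ is regular. $\square$

**The densities of [12].** Under the hypotheses of [12], every ridge point in the interior of $W$ is regular. So case (A) applies whenever the ridge meets the interior.

**The densities of [13].** Under the hypotheses of [13], the ridge is nonempty and interior, and it equals the zero set of the continuous function $\delta(J_1f)$. Near the ridge, the margin condition and Lemma 5(a) give (B). Away from the ridge, (B) follows by compactness. The margin condition also forces $\kappa\ge\min(1,\beta-2)$, because $F_f$ is Hölder with that exponent. Thus the requirement $\kappa<\beta-2$ in [13] already implies $\kappa\ge1$ and $\beta>3$.

**The smoothed ridge.** Paper [12] also treats $\mathcal M_{f_h}$. For this target, take $\bar h=h$ and replace the upper bound on $\bar h$ in (H) by $h\le n^{-\epsilon}$. Replace $f$ by $f_h$ in all deterministic quantities in Sections 4 and 5. The bias terms vanish, and the variance in (7) equals $f_h(x)+O(h)$. So the same proof gives Theorem 1 for $\mathcal M_{f_h}$, without the term $\ell b$. By Lemma 6(b), a regular point of a fixed $f$ yields case (A) for $f_h$ when $n$ is large.

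**Limitations.** Our critical value comes from the bootstrap, whereas [12] gives a closed form. We use a higher-order kernel and assume that $\beta$ is known. Optimality concerns the order of the size of the region. We do not claim sharp constants or an optimal coverage error.
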